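\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\tO}{\mathsf O}
\newcommand{\tX}{\mathsf X}
\newcommand{\tM}{\mathsf M}
\newcommand{\tT}{\mathsf T}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{Universality of Steiner's Inscription Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

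\begin{abstract}
Steiner asked which polyhedra can be inscribed to a sphere. Hodgson, Rivin and Smith reduced the question to a linear program, and it has remained open whether this program can be replaced by a graph-theoretic condition. We give a negative answer in a precise and unconditional sense: inscribability is not a Boolean combination of conditions that compare the sizes of sets described in monadic second-order logic.

The reason is that Steiner's problem contains all of linear programming. Every homogeneous system of strict linear inequalities with integer coefficients is encoded in the dihedral angles of a simplicial polyhedron, whose size is linear in that of the coefficient matrix. It follows that inscribability is P-complete, and that inscribed realizations can be forced to have exponentially small angles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

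Problem 77 in Steiner's book of 1832~\cite{steiner} asks which convex polyhedra have a combinatorially equivalent copy with all vertices on a sphere, or on some other quadric. This paper is about the classical case of the sphere.

\begin{definition}
A $3$-connected planar graph $\Gamma$ is \emph{inscribable} if it is the $1$-skeleton of a convex polyhedron $P\subset\RR^3$ with all its vertices on the unit sphere. We then call $P$ an \emph{inscribed realization} of $\Gamma$.
\end{definition}

We identify the combinatorial type of a polyhedron with its graph. The first non-inscribable types were found by Steinitz~\cite{steinitz}, who compared the size of an independent set with the number of vertices. Hodgson, Rivin and Smith~\cite{hrs} showed that inscribability is equivalent to the feasibility of a linear program, using Rivin's description~\cite{rivin} of the dihedral angles of ideal hyperbolic polyhedra.

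Since then, one has looked for a criterion that can be read from the graph, as Steinitz's can. Inscribable graphs are $1$-tough~\cite{dillencourt}, and polyhedral graphs that are $4$-connected or $1$-Hamiltonian are inscribable~\cite{ds96}. A simple polyhedron is inscribable exactly when it is $1$-supertough, or bipartite with a $4$-connected dual~\cite{ds95}. A stacked polyhedron is inscribable exactly when its dual tree has maximum degree at most three~\cite{gz}. The general problem was raised by Dillencourt and Smith, studied further by Cheung~\cite{cheung}, and restated in the survey of Padrol and Ziegler~\cite{pz}: is there a purely combinatorial characterization of inscribable graphs?

Work on the other parts of Steiner's problem leads back to this question. Danciger, Maloni and Schlenker~\cite{dms} proved that a polyhedron can be realized so as to meet a one-sheeted hyperboloid, or a cylinder, exactly in its vertices if and only if it is inscribable and Hamiltonian. Chen and Schlenker~\cite{cs} considered \emph{weakly inscribed} polyhedra, which have their vertices on a sphere in projective space but cross the sphere. They too obtained a linear program, and they were able to eliminate it: the graph must be covered by two disjoint cycles and carry a closed walk with a certain color pattern. They pointed out that nothing comparable is known in the classical case.

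\medskip

We prove that no criterion of any of these kinds exists. To state this we need a class of conditions that contains them all. By the \emph{cells} of a polyhedron we mean its vertices, edges and faces. A \emph{monadic second-order} formula may use incidence of cells, membership and logical connectives, and may quantify over cells and over sets of cells.

\begin{definition}\label{def:counting}
A \emph{counting condition} is a statement of the form
\begin{quote}
there are sets of cells $X_1,\dots,X_r$ such that $\varphi(X_1,\dots,X_r)$ holds and $(|X_1|,\dots,|X_r|)\in R$,
\end{quote}
where $\varphi$ is a monadic second-order formula and $R$ is an arbitrary subset of $\NN^r$.
\end{definition}

Hamiltonicity, bipartiteness, $k$-connectivity of the graph or its dual, and the exclusion of a fixed subgraph or minor need no counting at all. Neither does the criterion of Chen and Schlenker, whose closed walk amounts to a reachability condition~\cite[Section~8]{cs}. Steinitz's obstruction and the failure of toughness or supertoughness are counting conditions in which $R$ is given by linear inequalities. So each graph-theoretic criterion quoted above is a Boolean combination of counting conditions.

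\begin{theorem}[No combinatorial characterization]\label{thm:nochar}
No Boolean combination of finitely many counting conditions is equivalent to inscribability, even for simplicial polyhedra of bounded degree.
\end{theorem}

The theorem depends on no hypothesis from complexity theory. Section~\ref{sec:combinatorics} proves it for a larger class of conditions, defined without reference to logic.

It comes from a construction that makes inscribed polyhedra compute. For an edge $e$ of an inscribed realization, let $\theta(e)\in(0,\pi)$ be the hyperbolic exterior dihedral angle at $e$. This is the angle between the circumcircles of the two faces that contain $e$. Inequalities between vectors are meant coordinatewise.

\begin{theorem}[Universality]\label{thm:universal}
Let $A$ be an $m\times d$ integer matrix with entries of absolute value less than $2^\ell$, where $m,d,\ell\ge1$. There is a simplicial polyhedron $\Gamma_A$ with $O(md\ell)$ vertices, all of degree at most $32$, and with edges $e_1,\dots,e_d$, such that the vector
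\[
u(P)=\bigl(\theta(e_1)-\tfrac\pi2,\dots,\theta(e_d)-\tfrac\pi2\bigr)
\]
has the following properties.
\begin{itemize}
\item[\bf(U1)] Every inscribed realization $P$ of $\Gamma_A$ satisfies $Au(P)>0$.
\item[\bf(U2)] If $Au>0$, then for every sufficiently small $\varepsilon>0$ there is an inscribed realization $P$ of $\Gamma_A$ with $u(P)=\varepsilon u$.
\end{itemize}
In particular, $\Gamma_A$ is inscribable if and only if $Au>0$ has a solution. The graph $\Gamma_A$ can be computed from $A$ in logarithmic space.
\end{theorem}

This is a converse to the theorem of Hodgson, Rivin and Smith: linear programming reduces to Steiner's problem, and the size of the polyhedron is linear in the number of bits of the matrix, written out in full. By contrast, inscribability of simple polyhedra can be tested in linear time~\cite{ds95}. The construction has two further consequences.

\begin{corollary}[Complexity]\label{cor:complete}
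Deciding whether a simplicial polyhedron is inscribable is P-complete under logarithmic-space reductions.
\end{corollary}

\begin{corollary}[Small angles]\label{cor:small}
There are a constant $c>0$ and inscribable simplicial polyhedra with arbitrarily large numbers $n$ of vertices, each with an edge $e$ such that $\theta(e)<2^{-cn}$ in every inscribed realization.
\end{corollary}

By polarity, Theorem~\ref{thm:nochar} and Corollary~\ref{cor:complete} also hold for the circumscribability of simple polyhedra. By stereographic projection from a vertex, recognizing the combinatorial types of planar Delaunay triangulations is P-complete. Our polyhedra are never weakly inscribable to a sphere (Proposition~\ref{prop:weak}), so Theorem~\ref{thm:nochar} remains true if the sphere is placed in projective space and the polyhedron is allowed to cross it.

\begin{remark}
The phrase ``purely combinatorial'' has no agreed definition, and no theorem can exclude every reading of it. For example, one can clear denominators in Rivin's conditions and state them in terms of a multigraph. Corollary~\ref{cor:small} shows that this multigraph may need exponentially many edges. We do not treat the hyperboloid and the cylinder.
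\end{remark}

\begin{remark}
Adiprasito, Padrol and Theran~\cite{apt} proved universality theorems of Mn\"ev type for inscribed polytopes of higher dimension. In dimension three, Rivin's theorem makes the space of angles convex, so only linear phenomena can occur in it. Universality for linear programming is known for other families, notably transportation polytopes~\cite{do} and several standard relaxations~\cite{pw}; as in those works, we build coefficients by repeated addition and doubling. The relation between Rivin's conditions and the subtour polytope of the traveling salesman problem is the subject of~\cite{cheung}, and vertices of that polytope with exponentially large denominators appear in~\cite{pritchard}. The difficulty here is that the graph must be a planar triangulation, with no costs or capacities, and that all inequalities are strict. Thus one cannot pin a weight to a value by forcing an inequality to be an equality.
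\end{remark}

Section~\ref{sec:definitions} recalls Rivin's theorem. Section~\ref{sec:overview} introduces planar diagrams that perform linear computations, and states that each of them is realized by a polyhedron. This is proved in Sections~\ref{sec:duality}--\ref{sec:assembly}. Theorem~\ref{thm:universal} and the two corollaries are deduced in Section~\ref{sec:universality}, and Theorem~\ref{thm:nochar} in Section~\ref{sec:combinatorics}.

\section{Definitions}\label{sec:definitions}

Let $\Gamma=(V,E)$ be a $3$-connected planar graph. For $U\subset V$, let $\delta U$ be the set of edges with exactly one end in $U$, and $E(U)$ the set of edges with both ends in $U$. We write $\delta v$ for $\delta\{v\}$, and call $U$ \emph{nontrivial} if $2\le|U|\le|V|-2$. For $x\colon E\to\RR$ and $F\subset E$ we put $x(F)=\sum_{e\in F}x(e)$. Then
\begin{equation}\label{eq:cut}
x(\delta U)=\sum_{v\in U}x(\delta v)-2x(E(U)).
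\end{equation}

\subsection{Admissible weights}

\begin{definition}
A function $x\colon E\to\RR$ is \emph{admissible} if
\begin{itemize}
\item[\bf(A1)] $x(e)>0$ for every edge $e$;
\item[\bf(A2)] $x(\delta v)=2$ for every vertex $v$;
\item[\bf(A3)] $x(\delta U)>2$ for every nontrivial set $U$.
\end{itemize}
\end{definition}

An inscribed realization is an ideal polyhedron in the Klein model of hyperbolic space. The following theorem is all the hyperbolic geometry that we need.

\begin{theorem}[Rivin~\cite{rivin}, see also~\cite{hrs}]\label{thm:rivin}
A function $\theta\colon E\to\RR$ gives the exterior dihedral angles of an inscribed realization of $\Gamma$ if and only if $\theta/\pi$ is admissible.
\end{theorem}

The usual statement also requires $x<1$, and imposes (A3) only on the cuts that are simple cycles of the dual graph. The two forms agree. Indeed, (A3) for the two ends of $e$ says that $x(e)<1$, and every cut is an edge-disjoint union of simple dual cycles.

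\subsection{Seeds}

A \emph{seed} is a function $a\colon E\to\RR$ that satisfies (A2), and satisfies (A1) and (A3) with weak inequalities. An edge is \emph{null} if $a(e)=0$, and \emph{positive} otherwise. A nontrivial set $U$ is \emph{tight} if $a(\delta U)=2$.

Every graph that we construct will have an explicit seed, whether it is inscribable or not. The question will be whether the seed can be perturbed to an admissible function.

\section{Overview}\label{sec:overview}

\subsection{Diagrams}

A \emph{diagram} $\cD$ of size $n_1\times n_2$ is a subgraph, without isolated vertices, of the square grid on $\{1,\dots,n_1\}\times\{1,\dots,n_2\}$, in which each vertex is declared to be of one of the four kinds below. A \emph{state} of $\cD$ assigns a nonnegative real value to each edge, subject to one rule at each vertex.
\begin{itemize}
\item A \emph{junction} may have any degree. All its edges have the same value.
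\item A \emph{crossing} has degree four, and one of the two lines through it is declared \emph{dominant}. Opposite edges have the same value, and the value on the dominant line is at least that on the other.
\item A \emph{mean} has an ordered pair of opposite edges, with values $s$ and $s'$, and possibly a third edge, with value $z$. We put $z=0$ if there is no third edge. The rule is $s\ge z$ and $s'=(s+z)/2$.
\item A \emph{probe} has only an ordered pair of opposite edges, with values $s^+$ and $s^-$. It imposes no condition, and its \emph{output} is $s^+-s^-$.
\end{itemize}
If $\cD$ has $d\ge0$ probes, the outputs of a state $\sigma$ form a vector $\gamma(\sigma)\in\RR^d$.

\begin{theorem}\label{thm:diagram}
To each diagram $\cD$ of size $n_1\times n_2$ with $d$ probes one can associate a simplicial polyhedron $\Gamma(\cD)$ with $O(n_1n_2)$ vertices, all of degree at most $32$, and edges $e_1,\dots,e_d$, such that the following holds, with $u(P)$ as in Theorem~\ref{thm:universal}.
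\begin{itemize}
\item[\bf(D1)] If $P$ is an inscribed realization, then $\gamma(\sigma)\cdot u(P)>0$ for every nonzero state $\sigma$.
\item[\bf(D2)] If $u\in\RR^d$ satisfies $\gamma(\sigma)\cdot u>0$ for every nonzero state $\sigma$, then for every sufficiently small $\varepsilon>0$ there is an inscribed realization $P$ with $u(P)=\varepsilon u$.
\end{itemize}
In particular, if $\cD$ has no probe, then $\Gamma(\cD)$ is inscribable if and only if $\cD$ has no nonzero state.
\end{theorem}

\subsection{Outline of the proof}

We carry out the computation on the obstructions to inscribability, which can satisfy exact equations even though the angles vary in an open set. The obstructions to perturbing a seed are described by certain functions on the vertices, which we call potentials (Section~\ref{sec:duality}). We exhibit four triangulated quadrilaterals, each of which imposes a simple linear relation on the values of a potential at its corners (Section~\ref{sec:tiles}). We then insert copies of them into a grid on a tube. The tube is connected well enough that no new tight set appears, and the potentials of the resulting polyhedron are exactly the states of the diagram (Section~\ref{sec:assembly}).

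\section{Duality}\label{sec:duality}

Fix a seed $a$ on $\Gamma$ and distinct positive edges $e_1,\dots,e_d$, which we call \emph{marked}. Let $\cL$ consist of one set from each complementary pair of tight sets. Given $p\colon V\to\RR$ and $\lambda\colon\cL\to\RR$, define the \emph{residue} of an edge $vv'$ by
\[
r(vv')=\sum_{U\in\cL,\ v,v'\in U}\lambda_U-p(v)-p(v').
\]

\begin{definition}
The pair $(p,\lambda)$ is a \emph{potential} if $\lambda\ge0$, if $r=0$ on the unmarked positive edges, and if $r\ge0$ on the null edges. Its \emph{output} is the vector $\gamma\in\RR^d$ with $\gamma_j=-r(e_j)$.
\end{definition}

Suppose that $y\colon E\to\RR$ satisfies $y(\delta v)=0$ for all $v$. Then $p$ contributes nothing to $\sum_e r(e)y(e)$, so this sum equals $\sum_U\lambda_U\,y(E(U))$. For a potential, \eqref{eq:cut} turns this into
\begin{equation}\label{eq:identity}
\sum_{j=1}^d\gamma_j\,y(e_j)=\sum_{e\text{ null}}r(e)\,y(e)+\frac12\sum_{U\in\cL}\lambda_U\,y(\delta U).
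\end{equation}

\begin{proposition}\label{prop:duality}
Assume that every nonzero potential has positive residue on some null edge. For $u\in\RR^d$, the following are equivalent.
\begin{itemize}
\item[(i)] For some $\varepsilon>0$ there is an admissible $x$ with $x(e_j)=a(e_j)+\varepsilon u_j$ for all $j$.
\item[(ii)] Such an $x$ exists for every sufficiently small $\varepsilon>0$.
\item[(iii)] The output $\gamma$ of every nonzero potential satisfies $\gamma\cdot u>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly (ii) implies (i). Given (i), put $y=x-a$. Then $y(e)>0$ on null edges and $y(\delta U)>0$ on tight sets, so \eqref{eq:identity} gives (iii).

Assume (iii), and consider the system
\begin{equation}\label{eq:system}
y(\delta v)=0\ \ (v\in V),\qquad y(e_j)=u_j\ \ (j\le d),\qquad
y(e)>0\ \ (e\text{ null}),\qquad -y(E(U))>0\ \ (U\in\cL).
\end{equation}
We use Motzkin's transposition theorem~\cite[Section~7.8]{schrijver}: if a system $Fy=f$, $Gy>0$ has no solution, then there are $\mu$ and $\nu\ge0$ with $\nu^TG=\mu^TF$ such that either $\mu\cdot f<0$, or $\mu\cdot f=0$ and $\nu\neq0$. So if \eqref{eq:system} had no solution, there would be multipliers $p$, $\gamma$, $\rho\ge0$ and $\lambda\ge0$, not all zero, with $\gamma\cdot u\le0$ and
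\[
\sum_{e\text{ null}}\rho_e\,y(e)-\sum_{U\in\cL}\lambda_U\,y(E(U))=\sum_j\gamma_j\,y(e_j)-\sum_v p(v)\,y(\delta v)
\]
for all $y\in\RR^E$. Comparing coefficients shows that $(p,\lambda)$ is a potential with output $\gamma$ and with residues $\rho$ on the null edges. It is nonzero, since otherwise $\gamma$ and $\rho$ would vanish too. This contradicts (iii).

Hence \eqref{eq:system} has a solution $y$. Each inequality in (A1) and (A3) is either strict at $a$, or becomes strict in the direction $y$. So $a+\varepsilon y$ is admissible for all small $\varepsilon>0$.
\end{proof}

\section{Tiles}\label{sec:tiles}

\subsection{The four tiles}

A \emph{tile} is one of the following triangulations of a quadrilateral with \emph{corners} $c_1,c_2,c_3,c_4$, in this cyclic order; see Figure~\ref{fig:tiles}. Its set of interior vertices is its \emph{core} $S$. To \emph{stack} a vertex in a triangle means to place it inside and join it to the three vertices.
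\begin{itemize}
\item[$\tO$:] A single vertex $h$ is joined to the four corners.
\item[$\tX$:] Take the triangles $c_1c_2b_1$, $c_2c_3b_1$, $c_3c_4b_2$, $c_4c_1b_2$, $c_1b_1b_2$ and $c_3b_1b_2$. Stack $w_1$ and $w_2$ in the last two, respectively.
\item[$\tM$:] Take the triangles $c_1c_2b_2$, $c_2c_3b_2$, $c_3b_2g_3$, $c_3g_2g_3$, $c_3c_4g_2$, $c_4g_1g_2$, $c_4c_1g_1$, $b_1g_1g_2$, $b_1g_2g_3$, $c_1b_1g_1$, $c_1b_1b_2$ and $b_1b_2g_3$. Stack $w_1,w_2,w_3$ in the last three, respectively.
\item[$\tT$:] Start from $\tO$. Stack $b_1$ in $c_1c_2h$, and then $b_2$ in $c_1b_1h$. Inside $c_1b_1b_2$ place a triangle $g_1g_2g_3$, and join $g_1$ to $c_1,b_1$, join $g_2$ to $b_1,b_2$, and join $g_3$ to $b_2,c_1$. Stack $w_1,w_2,w_3$ in $c_1b_1g_1$, $b_1b_2g_2$, $b_2c_1g_3$, respectively.
\end{itemize}
In $\tT$ we write $K=S\setminus\{h\}$.

\begin{figure}[htb]
\centering
\tikzset{vx/.style={circle,fill=white,inner sep=0.5pt,font=\scriptsize}}
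\begin{tikzpicture}[scale=0.8]
\foreach \n/\x/\y/\t in {c1/0/0/c_1,c2/6/0/c_2,c3/6/6/c_3,c4/0/6/c_4,b1/4.5/1.5/b_1,b2/1.5/4.5/b_2,w1/2/2/w_1,w2/4/4/w_2}
 \node[vx] (\n) at (\x,\y) {$\t$};
\foreach \u/\v in {c1/c2,c2/c3,c3/c4,c4/c1,c1/b1,c1/b2,c3/b1,c3/b2,b1/b2} \draw[gray,dashed] (\u)--(\v);
\foreach \u/\v in {c1/w1,c2/b1,c3/w2,c4/b2,w1/b1,w1/b2,w2/b1,w2/b2} \draw (\u)--(\v);
\end{tikzpicture}
\qquad\quad
\begin{tikzpicture}[scale=0.8]
\foreach \n/\x/\y/\t in {c1/0/0/c_1,c2/6/0/c_2,c3/6/6/c_3,c4/0/6/c_4,b1/2.8/2.8/b_1,b2/5.2/1/b_2,g1/0.8/4.2/g_1,g2/3/5/g_2,g3/4.8/4.4/g_3,w1/1.2/2.33/w_1,w2/2.67/1.27/w_2,w3/4.27/2.73/w_3}
 \node[vx] (\n) at (\x,\y) {$\t$};
\foreach \u/\v in {c1/c2,c2/c3,c3/c4,c4/c1,c1/b1,c1/b2,c1/g1,c3/b2,b1/b2,b1/g1,b1/g2,b1/g3,b2/g3} \draw[gray,dashed] (\u)--(\v);
\foreach \u/\v in {c1/w1,c1/w2,c2/b2,c3/g3,c3/g2,c4/g2,c4/g1,w1/b1,b1/w2,w2/b2,b2/w3,b1/w3,g1/g2,g2/g3} \draw (\u)--(\v);
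\foreach \u/\v in {w1/g1,w3/g3} \draw[ultra thick] (\u)--(\v);
\end{tikzpicture}

\medskip
\begin{tikzpicture}[x=1.9cm,y=1.3cm]
\foreach \n/\x/\y/\t in {c1/0/0/c_1,c2/6/0/c_2,c3/6/6/c_3,c4/0/6/c_4,h/4.6/5.5/h,b1/5.3/0.6/b_1,b2/4.1/4/b_2,g1/2.94/1.1/g_1,g2/3.76/1.84/g_2,g3/2.72/1.72/g_3,w1/2.77/0.6/w_1,w2/4.31/2.11/w_2,w3/2.32/1.88/w_3}
 \node[vx] (\n) at (\x,\y) {$\t$};
\foreach \u/\v in {c1/c2,c2/c3,c3/c4,c4/c1,c1/h,c2/h,c1/b1,c1/b2,b1/b2,c1/g1,c1/g3,b1/g1,b1/g2,b2/g2,b2/g3} \draw[gray,dashed] (\u)--(\v);
\foreach \u/\v in {c1/w1,c1/w3,c2/b1,c3/h,c4/h,h/b1,h/b2,w1/b1,b1/w2,w2/b2,b2/w3,g1/g2,g2/g3,g3/g1} \draw (\u)--(\v);
\foreach \u/\v in {w1/g1,w2/g2,w3/g3} \draw[ultra thick] (\u)--(\v);
\end{tikzpicture}
\caption{The tiles $\tX$ and $\tM$ (top) and $\tT$ (bottom). Null edges are dashed, and edges of weight $1$ are thick.}\label{fig:tiles}
\end{figure}

The edges of the tiles carry the weights $a$ of Table~\ref{tab:weights}. At each vertex of the core the weights add up to $2$, and at each corner they add up to $1/2$.

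\begin{table}[htb]
\centering
\begin{tabular}{c|l|l|l|l}
$8a$ & $\tO$ & $\tX$ & $\tM$ & $\tT$\\ \hline
$2$ & & & $c_1w_1,\ c_1w_2,\ c_3g_2,$ & $c_1w_1,\ c_1w_3,\ hb_1$\\
 & & & $c_3g_3,\ c_4g_1,\ c_4g_2$ & \\
$3$ & & & $b_1w_3$ & \\
$4$ & all $c_ih$ & $c_1w_1,\ c_2b_1,$ & $c_2b_2$ & $c_2b_1,\ c_3h,\ c_4h,\ b_1w_2,\ b_2w_2,$\\
 & & $c_3w_2,\ c_4b_2$ & & $g_1g_2,\ g_2g_3,\ g_3g_1$\\
$5$ & & & $b_2w_3$ & \\
$6$ & & all $b_iw_j$ & $b_1w_1,\ g_1g_2,\ g_2g_3$ & $b_1w_1,\ b_2w_3,\ hb_2$\\
$7$ & & & $b_1w_2,\ b_2w_2$ & \\
$8$ & & & $w_1g_1,\ w_3g_3$ & $w_1g_1,\ w_2g_2,\ w_3g_3$
\end{tabular}
\medskip
\caption{The weights. All other edges, including the four sides, are null.}\label{tab:weights}
\end{table}

\subsection{Tight sets}

\begin{lemma}\label{lem:tilecuts}
Every nonempty subset $U$ of the core of a tile satisfies $a(\delta U)\ge2$. Equality holds exactly when $U$ is a single vertex, the pair of ends of an edge of weight $1$, the whole core, or the set $K$ in $\tT$.
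\end{lemma}

\begin{proof}
We consider only the positive edges. We may assume that they make $U$ connected, since $a(\delta U)$ is additive over components. Call $8-8a(e)$ the \emph{deficit} of a positive edge. Let $\df(U)$ be the total deficit of the graph induced on $U$, and $\beta(U)$ its first Betti number. By \eqref{eq:cut},
\[
a(\delta U)=2+\tfrac14\bigl(\df(U)-8\beta(U)\bigr).
\]
If $\beta(U)=0$, this is at least $2$, with equality only if all the edges have weight $1$. Those edges are pairwise disjoint, so $U$ is then a vertex or a pair. Now let $\beta(U)\ge1$.

The core of $\tX$ is a $4$-cycle of deficit $8$, which settles this tile.

The core of $\tM$ consists of three paths from $b_1$ to $w_3$, namely $b_1w_3$, $b_1w_2b_2w_3$ and $b_1w_1g_1g_2g_3w_3$. Their deficits are $5$, $5$ and $6$. If $\beta(U)=1$, then $\df(U)\ge10>8$. If $\beta(U)=2$, then $U=S$ and $\df(U)=16$.

In $\tT$, the set $K$ induces a subdivision of the complete graph on $g_1,g_2,g_3,w_2$. The three branches $g_ig_j$ have deficit $4$, the branch $g_2w_2$ has deficit $0$, and the branches $g_1w_1b_1w_2$ and $g_3w_3b_2w_2$ have deficit $6$. Let $U\subset K$. Every cycle has deficit at least $10>8$, which settles $\beta(U)=1$. If $\beta(U)=2$, then $U$ contains five branches, so $\df(U)\ge18>16$. If $\beta(U)=3$, then $U=K$ and $\df(U)=24$.

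Finally, the edges from $h$ to $K$ have total weight $1$. So adding $h$ to a nonempty set $U\subset K$ does not decrease $a(\delta U)$, and preserves it only if $b_1,b_2\in U$. The only new case of equality is $S$.
\end{proof}

\subsection{Relations}

By a potential on a tile we mean a pair $(p,\lambda)$ that satisfies the conditions of Section~\ref{sec:duality} on all its edges, where $\cL$ consists of the sets with at least two elements listed in Lemma~\ref{lem:tilecuts}. We call $\psi_i=-p(c_i)$ the \emph{value} at the corner $c_i$. We also use a variant $\tX^*$, which is $\tX$ with the edge $c_1w_1$ marked.

\begin{lemma}\label{lem:relations}
A potential on a tile is determined by its four values, and on $\tT$ these are nonnegative. Nonnegative numbers $\psi_1,\dots,\psi_4$ are the values of a potential if and only if
\[
\begin{array}{ll}
\tO: & \psi_1=\psi_2=\psi_3=\psi_4;\\
\tX: & \psi_1=\psi_3\ge\psi_2=\psi_4;\\
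\tM: & \psi_1\ge\psi_3=\psi_4\ge\psi_2\quad\text{and}\quad \psi_3=(\psi_1+\psi_2)/2;\\
\tT: & \psi_1\ge\psi_2\ge\psi_3=\psi_4;\\
\tX^*: & \min(\psi_1,\psi_3)\ge\psi_2=\psi_4.
\end{array}
\]
On $\tX^*$ the output is $\psi_3-\psi_1$.
\end{lemma}

\begin{proof}
No set of $\cL$ contains a corner. So an unmarked positive edge $c_iv$ says that $p(v)=\psi_i$, and a null edge $c_iv$ says that $p(v)\le\psi_i$. This settles $\tO$. The sides of the quadrilateral say that $\psi_i+\psi_{i+1}\ge0$, which holds for nonnegative values.

In $\tX$ and $\tX^*$, the four edges $b_iw_j$ give $p(b_i)+p(w_j)=\lambda_S$. Hence $p(b_1)=p(b_2)=\psi_2=\psi_4$, $p(w_1)=p(w_2)=\psi_3$, and $\lambda_S=\psi_2+\psi_3$. The null edges $c_1b_i$ have residue $\psi_1-\psi_2$, and the null edges $c_3b_i$ and $b_1b_2$ have residue $\psi_3-\psi_2$. The edge $c_1w_1$ has residue $\psi_1-\psi_3$. This proves the claims for both variants.

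Put $\mu=(\psi_1+\psi_2)/2$ and $\eta=(\psi_1-\psi_2)/2$. In both $\tM$ and $\tT$, the positive edges between the $b_i$ and the $w_j$ form a connected graph, and the same sets of $\cL$ contain each of these edges. With the edges at $c_1$ and $c_2$, we obtain
\[
p(w_j)=\psi_1,\qquad p(b_i)=\psi_2,
\]
and $\lambda_S=2\mu$ in $\tM$, while $\lambda_S+\lambda_K=2\mu$ in $\tT$. Each positive edge $g_ig_j$ gives $p(g_i)+p(g_j)=2\mu$. In $\tT$ these edges form a triangle, so $p(g_i)=\mu$. In $\tM$ the edges at $c_3$ and $c_4$ give $p(g_i)=\psi_3=\psi_4$ for all $i$, so again $p(g_i)=\mu$, and $\psi_3=\psi_4=\mu$. Each edge $w_ig_i$ of weight $1$ now gives $\lambda_{\{w_i,g_i\}}=\eta$, so $\eta\ge0$. The interior null edges not incident to $h$ have the following residues:
\[
2\eta\ \text{ on }c_1b_i\text{ and }b_1b_2,\qquad
\eta\ \text{ on }c_1g_i,\ b_ig_j\text{ and (in $\tM$) }c_3b_2.
\]
They impose nothing more. This settles $\tM$.

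In $\tT$, the positive edges at $h$ give $p(h)=\psi_3=\psi_4$ and $\lambda_S=\psi_2+\psi_3$, whence $\lambda_K=\psi_1-\psi_3$. The null edges $c_1h$, $c_2h$ and $c_3c_4$ have residues $\psi_1-\psi_3$, $\psi_2-\psi_3$ and $2\psi_3$. So all the conditions hold exactly when $\psi_1\ge\psi_2\ge\psi_3=\psi_4\ge0$.
\end{proof}

\section{Assembly}\label{sec:assembly}

\subsection{The tube}

Let $k\ge6$ be even and $l\ge3$. Take the square grid on $\{1,\dots,l\}\times\ZZ/k$; the vertices with a given first coordinate form a \emph{ring}. Close each end with a \emph{cap}. This is a cycle of $k/2$ new vertices, the $j$-th of which is joined to the vertices $2j$ and $2j+1$ of the end ring. The result is a $4$-regular plane graph $H$.

\begin{lemma}\label{lem:tube}
For every nontrivial set $U$ of vertices of $H$, the cut $\delta U$ has at least six edges.
\end{lemma}

\begin{proof}
The dual of $H$ is a cylindrical grid with $l+1$ rings of length $k$, together with two poles, each joined to every second vertex of an end ring. It is simple and bipartite. Since $k\ge6$, a $4$-cycle that avoids the poles is a square of the grid, and a $4$-cycle through a pole contains three consecutive vertices of an end ring. So every $4$-cycle of the dual surrounds a single vertex of $H$, and all other simple cycles have length at least six. The cut $\delta U$ is an edge-disjoint union of simple dual cycles, and it is not a single $4$-cycle.
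\end{proof}

Call a vertex $(i,j)$ a \emph{corner} if $i+j$ is odd, and a \emph{site} if $i+j$ is even and $1<i<l$. In each square of the grid, draw the diagonal between its two corners. Triangulate the other faces of $H$ by diagonals, in a zigzag in the two polar faces. Give weight $1/2$ to the edges of $H$ and weight $0$ to the diagonals. Each site is now the center of a tile $\tO$.

Replace any of these tiles by other tiles, rotated or reflected at will. We call the resulting weighted graph $(\Gamma,a)$ a \emph{tiled tube}. It is a triangulation of the sphere without loops or multiple edges. It is therefore $3$-connected, and is the graph of a simplicial polyhedron by Steinitz's theorem. A corner has at most seven neighbors in each of four cores and lies on at most four sides, so its degree is at most $32$. The other vertices have smaller degree.

\begin{proposition}\label{prop:seed}
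In a tiled tube, $a$ is a seed. Up to complements, its tight sets are the sets with at least two elements listed in Lemma~\ref{lem:tilecuts}.
\end{proposition}

\begin{proof}
Condition (A2) is clear. Regard each vertex that lies in no core as a core by itself. Contracting the cores, deleting null edges and merging parallel edges gives back $H$, with weight $1/2$ on each edge.

Write $f(U)=a(\delta U)$. This function is submodular and invariant under complements. If $U$ meets a core $S$, then Lemma~\ref{lem:tilecuts} gives
\[
f(U\cup S)\le f(U)+f(S)-f(U\cap S)\le f(U).
\]
The same holds for the complement of $U$. So a core that is split by the cut can be moved entirely to either side without increasing $f$.

Suppose that $U$ and its complement each meet at least two cores. There are at least four cores, so we can distribute the split ones in such a way that each side ends with at least two. Lemma~\ref{lem:tube} then gives $f(U)\ge3$. Otherwise, $U$ or its complement lies in one core, and Lemma~\ref{lem:tilecuts} applies.
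\end{proof}

We take for $\cL$ the tight sets contained in cores. A potential on a tiled tube then restricts to a potential on each tile.

\subsection{The polyhedron of a diagram}

Let $\cD$ have size $n_1\times n_2$. Take $l=12n_1+11$ and $k=12n_2+8$. We sort the sites $(i,j)$ by their coordinates modulo $4$:
\[
\begin{array}{ll}
\text{\emph{nodes}: } (0,0),\qquad & \text{\emph{links}: } (2,0)\text{ and }(0,2),\\
\text{\emph{centers}: } (2,2),\qquad & \text{\emph{guards}: } i\text{ and }j\text{ odd}.
\end{array}
\]
The nodes form a coarse square grid, and the links are the midpoints of its edges. (The links on rings $2$ and $l-1$ are next to one node only.) The four corners around a node are its \emph{ports}. Every other corner is adjacent to a center or lies on an end ring. A link between two nodes has two opposite corners that are ports, and two that are adjacent to centers. A guard has two consecutive corners that are ports of one node, and two that are adjacent to a center.

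Place the vertex $(i,j)$ of $\cD$ at the node $(12i,12j)$. Each edge of $\cD$ becomes a straight path with three links and two intermediate nodes. Call these links \emph{live}. Now choose the tiles as follows.
\begin{enumerate}
\item Intermediate nodes and probes receive $\tX$, with $c_1,c_3$ along the path. Junctions receive $\tO$. Crossings receive $\tX$, with $c_1,c_3$ on the dominant line. Means receive $\tM$, with $c_1$ toward the edge of value $s$, with $c_3$ toward the edge of value $s'$, and with $c_2$ toward the third edge if there is one.
\item In each unused direction at a junction, and in the direction of $c_4$ at a mean, we attach a \emph{stub}. The first link in that direction is made live, and the node behind it receives $\tT$, with $c_1$ toward that link.
\item Live links receive $\tX$, with $c_1,c_3$ at the two ports. For the $j$-th probe, one of the two live links next to it receives $\tX^*$ instead, with $c_3$ on the side of $s^+$. Its marked edge is $e_j$. Note that $a(e_j)=1/2$.
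\item All other nodes and links, and all centers, keep $\tO$.
\item Each guard receives $\tT$, with $c_1,c_2$ at its two ports. These are ports of one node, and the relation for the tile at that node in Lemma~\ref{lem:relations} lists the four values in weakly decreasing order. We put $c_1$ at the port that is listed earlier.
\end{enumerate}
Any remaining choices are made by a fixed local rule. The resulting tiled tube is $\Gamma(\cD)$.

\begin{proposition}\label{prop:states}
There is a linear bijection between the potentials of $\Gamma(\cD)$ and the states of $\cD$, and it preserves outputs. Each value taken by a state is the residue of the corresponding potential on some null edge.
\end{proposition}

\begin{proof}
Let $(p,\lambda)$ be a potential. On a cap together with the two nearest rings, every edge $vv'$ of $H$ is present and gives $p(v)+p(v')=0$. These edges form a connected graph that contains a triangle, so $p=0$ there. Every other corner belongs to a guard. Thus all values are nonnegative, and the relations of Lemma~\ref{lem:relations} apply.

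The four corners of a center have the same value. Two neighboring centers are separated by a link, and each of the tiles $\tO$, $\tX$ and $\tX^*$ forces equal values at the two corners of the link that face these centers. Starting from ring $2$, we find that all corners adjacent to centers have value $0$. So only ports can have nonzero values.

It follows that a link which is not live forces value $0$ at its ports. A live unmarked link forces equal values at its ports. A marked link imposes nothing, and its output is the difference of the two values. A guard asks that two ports of a node have nonnegative values in a certain order, and this order already follows from the relation at the node. The tile $\tT$ at the end of a stub accepts $(\psi,0,0,0)$ for every $\psi\ge0$, and the tile $\tX$ at an intermediate node or a probe passes the value on unchanged. What remains are the relations of $\tO$, $\tX$ and $\tM$ at junctions, crossings and means, and these are the rules that define a state.

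Conversely, a state prescribes values at the ports. We put $p=0$ at all other corners, on the end rings and on the caps. By Lemma~\ref{lem:relations}, this extends uniquely over each tile. An edge that lies in no tile has $p=0$ at both ends and residue $0$. So we obtain a potential.

Finally, a port of value $\psi$ is joined to a corner of value $0$ by a side of a guard. This edge is null and has residue $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagram}]
By Propositions~\ref{prop:seed} and~\ref{prop:states}, Proposition~\ref{prop:duality} applies to $\Gamma(\cD)$. Its condition (iii) says that $\gamma(\sigma)\cdot u>0$ for every nonzero state $\sigma$. By Theorem~\ref{thm:rivin}, the vectors $u(P)$ are exactly the vectors $\pi\,(x(e_j)-a(e_j))_j$ with $x$ admissible. This gives (D1) and (D2).
\end{proof}

\section{Universality}\label{sec:universality}

\subsection{Accumulators}

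In the diagrams below, every vertex whose kind is not specified is a junction. Draw $m+1$ horizontal paths, called \emph{rows}, at a fixed and sufficiently large spacing. Each row has a single value in any state. Call these values $t,z_1,\dots,z_m$, from bottom to top.

An \emph{accumulator} is a path that leaves the bottom row at a junction and sweeps up and down across the other $m$ rows. It moves a fixed distance to the right between sweeps, and ends above the top row. It is dominant at all its crossings. Its value starts at $t$, and we can change it by two operations.
\begin{itemize}
\item \emph{Doubling.} Insert a mean without a third edge, traversed from $s'$ to $s$.
\item \emph{Adding $z_i$.} Suppose that the accumulator crosses the row of $z_i$ upward, at a point that we take as the origin. Draw the path $(-1,0)$, $(-1,1)$, $(0,1)$, and put a mean at $(0,1)$ that turns the value $s$ into $(s+z_i)/2$. Double at $(0,2)$.
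\end{itemize}
Between operations, the value of an accumulator is at least $t$. So the inequalities at all its crossings and means hold as soon as $t\ge z_i\ge0$ for all $i$.

Let $\alpha_1,\dots,\alpha_m$ be integers with $0\le\alpha_i<2^\ell$, written with $\ell$ binary digits. Use $\ell$ upward sweeps. In the $r$-th one, first double, and then add those $z_i$ for which the $r$-th digit of $\alpha_i$ from the left is $1$. The final value is
\begin{equation}\label{eq:horner}
2^\ell t+\alpha_1z_1+\dots+\alpha_mz_m.
\end{equation}
This accumulator has width $O(\ell)$ and height $O(m)$. We may also draw its mirror image, which moves to the left.

\subsection{Linear systems}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Write $A=A^+-A^-$, where $A^\pm$ are the positive and negative parts. For each $j\le d$, draw an accumulator for the $j$-th column of $A^+$ and, to its right, a mirrored accumulator for the $j$-th column of $A^-$. Join their ends through a probe. By \eqref{eq:horner}, its output is $\sum_iA_{ij}z_i$. Place these $d$ pairs side by side along the rows. Add one more pair, with final values $t+z_1+\dots+z_m$ and $2t$, and join their ends directly. Call the resulting diagram $\cD_A$. It has size $O(d\ell)\times O(m)$.

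A state is determined by $t$ and $z=(z_1,\dots,z_m)$, and the last pair forces $t=\sum_iz_i$. Conversely, every $z\ge0$ gives a state, since then $t\ge z_i$. So the states are parametrized by $z\in\RR^m_{\ge0}$, and the output is $\gamma=A^Tz$. As $\gamma\cdot u=z\cdot Au$, we have $\gamma\cdot u>0$ for all nonzero states if and only if $Au>0$. Now apply Theorem~\ref{thm:diagram}, with $\Gamma_A=\Gamma(\cD_A)$.

The tile at a given site is determined by its coordinates, by $m,d,\ell$, and by a bounded number of digits and signs of entries of $A$. So the edges of $\Gamma_A$ can be listed with a bounded number of counters, that is, in logarithmic space.
\end{proof}

\begin{remark}
Let $\Omega=\{\xi: B\xi>b\}$ be any open rational polyhedron. Apply the theorem to the system $u_0>0$, $Bu>u_0b$. As $P$ ranges over all inscribed realizations, the vector of ratios $(\theta(e_j)-\pi/2)/(\theta(e_0)-\pi/2)$ ranges over exactly $\Omega$.
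\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Inscribability can be decided in polynomial time~\cite{hrs}. Deciding whether a system $B\xi\ge b$ with integer coefficients has a real solution is P-complete under logarithmic-space reductions; see~\cite{dlr} and~\cite[Section~A.4]{ghr}. If the system has no solution, then Farkas' lemma and Cramer's rule give an integer vector $y\ge0$ with $y^TB=0$, $y\cdot b\ge1$ and $\sum_iy_i\le2^L$. Here $L$ is a fixed polynomial in the length of the input. In that case $B\xi>b-2^{-L}\mathbf 1$ has no solution either. So $B\xi\ge b$ is solvable if and only if
\[
u_0>0,\qquad 2^LBu-u_0(2^Lb-\mathbf 1)>0
\]
is solvable. This system can be written down in logarithmic space, and Theorem~\ref{thm:universal} applies to it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Take the $1\times1$ matrix $A=(1)$, written with $\ell$ digits. Then $\Gamma_A$ is inscribable, and its number of vertices is of order $\ell$. The state with $z_1=1$ has output $1$ and takes the value $2^\ell$ on some edge of $\cD_A$. By Proposition~\ref{prop:states}, its potential has residue $2^\ell$ on a null edge $e$. For admissible $x$, we apply \eqref{eq:identity} to $y=x-a$ and obtain
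\[
2^\ell x(e)\le x(e_1)-\tfrac12<\tfrac12 .
\]
Hence $\theta(e)<2^{-\ell-1}\pi$ in every inscribed realization.
\end{proof}

\section{Combinatorics}\label{sec:combinatorics}

\subsection{Separable properties}

A \emph{$k$-disk} is a simplicial disk whose boundary vertices are labeled $1,\dots,k$ in cyclic order. Two $k$-disks $D,D'$ are \emph{compatible} if gluing them according to the labels gives a simplicial polyhedron, which we denote by $D\cup D'$.

\begin{definition}\label{def:separable}
A property $\cP$ of simplicial polyhedra is \emph{separable} if for each $k$ there is a function $N(n)=2^{o(n)}$ such that the following holds. For each $n$ there are sets $\mathcal A_i,\mathcal B_i$ of $k$-disks, $1\le i\le N(n)$, such that for all compatible $k$-disks $D,D'$ with at most $n$ vertices each,
\[
D\cup D'\text{ has }\cP\iff D\in\mathcal A_i\text{ and }D'\in\mathcal B_i\text{ for some }i.
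\]
\end{definition}

In words, the property can be verified on the two sides of a short cycle separately, once the two sides share a message of $o(n)$ bits. This is the notion of nondeterministic communication~\cite{kn}; similar cut-and-paste arguments are used for locally checkable proofs~\cite{gs}. There are only $2^{O(n)}$ disks with at most $n$ vertices, so every property would be separable if we allowed $O(n)$ bits.

\begin{lemma}\label{lem:counting}
Every counting condition is separable.
\end{lemma}

\begin{proof}
Take $\varphi$ and $R$ as in Definition~\ref{def:counting}, and let $q$ be the quantifier rank of $\varphi$. Consider a $k$-disk with $r$ distinguished sets of cells, and with its $2k$ boundary cells named by constants. Its \emph{type} is the set of monadic second-order sentences of quantifier rank at most $q$ that it satisfies. We use the composition theorem for this logic; see~\cite{makowsky}. It says that there are finitely many types, and that if two structures are glued along their constants, then the type of the result depends only on the two types.

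Sets $X_1,\dots,X_r$ of cells of $D\cup D'$ are the same as sets in $D$ and in $D'$ that agree on the boundary. For each of the two disks, record the type and the $r$ cardinalities. This record determines whether the sets agree on the boundary. If they do, it also determines the truth of $\varphi$ and the numbers $|X_j|$. For fixed $k$ there are $O(n^{2r})$ records. Let $i$ range over those for which the sets agree, $\varphi$ holds and the cardinalities lie in $R$. Let $\mathcal A_i$ and $\mathcal B_i$ consist of the disks that admit sets realizing the first and the second half of the record, respectively.
\end{proof}

\subsection{Comparing two integers}

\begin{proposition}\label{prop:compare}
There is a constant $k$ such that for every $\ell$ there are $k$-disks $D_\alpha$ and $D'_\beta$, indexed by the integers $0\le\alpha,\beta<2^\ell$, with the following properties. Each has $O(\ell)$ vertices. Every $D_\alpha\cup D'_\beta$ is a simplicial polyhedron of maximum degree at most $32$, and it is inscribable if and only if $\alpha<\beta$.
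\end{proposition}

\begin{proof}
Take $m=1$ and join the left ends of the two rows, so that $z_1=t$. Draw an accumulator for $\alpha$ on the left and a mirrored accumulator for $\beta$ on the right. Above the rows, let them meet in a crossing at which the left one is dominant, and let both end just after it. A state of this diagram is determined by $t\ge0$, and the only constraint is
\[
(2^\ell+\alpha)\,t\ge(2^\ell+\beta)\,t .
\]
There is no probe. By Theorem~\ref{thm:diagram}, the polyhedron is inscribable if and only if $\alpha<\beta$.

The diagram has constant height, so the circumference $k$ of the tube is constant. Choose two consecutive rings in the gap between the two accumulators. The diagonals between these rings form a cycle of length $k$, which enters no tile. The disk to its left depends only on $\alpha$, and the disk to its right only on $\beta$.
\end{proof}

By Lemma~\ref{lem:counting}, the next theorem implies Theorem~\ref{thm:nochar}.

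\begin{theorem}\label{thm:separable}
On simplicial polyhedra of maximum degree at most $32$, inscribability is not equivalent to a Boolean combination of finitely many separable properties.
\end{theorem}

\begin{proof}
Suppose that it is determined by separable properties $\cP_1,\dots,\cP_s$, with $s\ge1$. Identify $D_\alpha\cup D'_\beta$ with the point $(\alpha,\beta)$ of the square $\{0,\dots,2^\ell-1\}^2$. A \emph{rectangle} is a product $I\times J$ of arbitrary subsets of the two factors. The set where $\cP_h$ holds is a union of at most $N=2^{o(\ell)}$ rectangles, and we fix such a decomposition for each $h$.

A \emph{ladder} of length $L$ in $I\times J$ is a sequence
\[
\alpha_1<\beta_1\le\alpha_2<\beta_2\le\dots\le\alpha_L<\beta_L,\qquad \alpha_i\in I,\ \beta_i\in J.
\]
The whole square has a ladder of length $2^\ell-1$. Suppose that a rectangle $Q$ has a ladder of length $L\ge2$, and that the properties with indices in a set $F$ hold throughout $Q$. For $i<L$, the point $(\alpha_i,\beta_i)$ is inscribable and $(\alpha_{i+1},\beta_i)$ is not. Both lie in $Q$. So one of them has a property $\cP_h$ with $h\notin F$, and lies in one of the rectangles of $\cP_h$.

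For at least $(L-1)/(2sN)$ indices $i_1<i_2<\cdots$ we obtain the same $h$, the same rectangle $Q'$, and the same choice between the two points. If it is the first point, then the pairs $(\alpha_{i_j},\beta_{i_j})$ form a ladder in $Q\cap Q'$. If it is the second, then the pairs $(\alpha_{i_j+1},\beta_{i_{j+1}})$ do. In both cases the rectangle $Q\cap Q'$ has a ladder of length at least $(L-1)/(2sN)-1$, and the properties with indices in $F\cup\{h\}$ hold throughout it.

Start from the whole square and $F=\emptyset$. Since $s$ is fixed and $N=2^{o(\ell)}$, for large $\ell$ this step can be carried out $s+1$ times. Then $F\subset\{1,\dots,s\}$ has $s+1$ elements, a contradiction.
\end{proof}

\subsection{Weak inscription}

Chen and Schlenker proved that the graph of a polyhedron weakly inscribed to a sphere is covered by two vertex-disjoint cycles, where a single vertex and a single edge count as cycles~\cite[Condition~(C1)]{cs}. In all the diagrams that we have used, the right end of a row is a junction of degree one. So the following proposition applies to all our examples.

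\begin{proposition}\label{prop:weak}
If $\cD$ has a junction of degree one, then $\Gamma(\cD)$ is not weakly inscribable to a sphere.
\end{proposition}

\begin{proof}
The junction carries three stubs. At the end of each, the port $c$ that faces the stub is the corner $c_1$ of three tiles $\tT$, namely the node and two guards. Let $Z$ consist of $c$ and these three cores. The three sets $Z$ are disjoint. So if there were a cover by two disjoint cycles, one of the sets $Z$ would contain neither cycle entirely.

Let $x(e)$ be the number of times that the cover passes along $e$, where a cycle that is a single edge passes along it twice. Then $x(\delta v)=2$ for $v\in Z$. In each of the three tiles we have $x(E(K))\le7$ and $x(w_ig_i)\le1$. The vertices $w_i$ and $g_i$ have no neighbor outside $K$ other than $c$. Writing $x(c,K)$ for the total on the edges from $c$ to $K$, we get
\[
9=\sum_{i=1}^3\Bigl(x(\delta w_i)+\tfrac12x(\delta g_i)\Bigr)
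\le x(E(K))+\tfrac12\sum_{i=1}^3x(w_ig_i)+x(c,K)\le\tfrac{17}2+x(c,K).
\]
As $x(c,K)$ is an integer, it is at least $1$ in each of the three tiles. This contradicts $x(\delta c)=2$.
\end{proof}

\end{document}
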